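\documentclass[letterpaper, 11pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{thm-restate}
\usepackage[colorlinks=true, linkcolor=black, citecolor=blue]{hyperref}
\usepackage{titlesec}
\titleformat{\subsection}[runin]{\normalfont\bfseries}{\thesubsection}{0.5em}{}[.]
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\ZT}{\mathbb{Z}_{/T}}
\newcommand{\Zpe}{\mathbb{Z}_{/p^e}}
\newcommand{\mR}{\mathcal{R}}
\newcommand{\mU}{\mathcal{U}}
\newcommand{\mZ}{\mathfrak{Z}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\bx}{\boldsymbol{x}}
\newcommand{\by}{\boldsymbol{y}}
\newcommand{\tg}{\widetilde{\gamma}}

\newtheorem{thrm}{Theorem}[section]
\newtheorem{prop}[thrm]{Proposition}
\newtheorem{lem}[thrm]{Lemma}
\newtheorem{obs}[thrm]{Observation}
\theoremstyle{definition}
\newtheorem{defn}[thrm]{Definition}

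\title{The Skolem Problem in rings of positive characteristic\\ without S-unit equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Dong and Shafrir that the Skolem Problem is decidable in finitely generated commutative rings of positive characteristic.
Apart from textbook algebra and finite automata, the only result we use is Baker's lower bound for linear forms in logarithms.
The proof needs no theorem on S-unit equations, no Skolem--Mahler--Lech theorem over fields, and no decision procedure for Presburger arithmetic with powers.
It never looks at the characteristic roots of the sequence, and it computes no Gr\"obner basis or primary decomposition.
\end{abstract}

\section{Introduction and Main Results}

A sequence $\gamma = (\gamma_n)_{n \in \N}$ in a commutative unitary ring $\mR$ is a \emph{linear recurrence sequence} if, for some $a_1, \ldots, a_d \in \mR$,
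\begin{equation}\label{eq:rec}
\gamma_n = a_1 \gamma_{n-1} + \cdots + a_d \gamma_{n-d} \qquad (n \geq d).
\end{equation}
The Skolem Problem asks whether the zero set $\mZ(\gamma) = \{n \in \N \mid \gamma_n = 0\}$ is non-empty.
No algorithm is known for $\mR = \Z$.
Derksen~\cite{Der} found one for fields of characteristic $p > 0$, and Dong and Shafrir settled the case of all rings of positive characteristic.
This paper gives a new proof of their result.

\begin{thrm}[{\cite[Theorem~1.1]{DS1}}]\label{thm:main}
There is an algorithm that takes a finitely generated commutative ring $\mR$ of characteristic $T > 0$ and a linear recurrence sequence $\gamma \in \mR^{\N}$, and decides whether $\gamma$ has a zero term.
\end{thrm}

The input is the same as in~\cite{DS1}.
We write $\ZT = \Z/T\Z$ and $P = \ZT[X_1, \ldots, X_N]$, and we are given generators of an ideal $I$ with $\mR = P/I$.
The elements $a_1, \ldots, a_d, \gamma_0, \ldots, \gamma_{d-1}$ are given as polynomials in $P$.
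The case $T = 1$ is trivial, so we assume $T \geq 2$.

The original proof rests on two substantial theorems.
One describes the solutions of S-unit equations in $p^e$-torsion modules~\cite{DS0}.
The other, due to Karimov, Luca, Nieuwveld, Ouaknine, and Worrell~\cite{KLNOW}, uses Baker's theorem to solve linear equations in the powers of two integers.
Dong and Shafrir~\cite{DS2} have since shortened the proof of the first theorem, by reducing it to the theorem of Derksen and Masser~\cite{DM} on S-unit equations over fields.
That route takes the Derksen--Masser theorem as a black box, and it still relies on~\cite{DS1}, and hence on~\cite{KLNOW}, to combine different primes.

We use none of these results.
They serve to describe zero sets exactly, as so-called $p$-normal sets.
We do not reprove this finer description, because much less information is enough to decide emptiness.
We do use Baker's theorem, and some input of this kind is to be expected.
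Indeed, $\delta_n = (X+1)^n - X^n - 1$ vanishes modulo a prime $p$ exactly when $n$ is a power of $p$~\cite[Section~1]{Der}.
So for $c \in \N$, the sequence $3\delta_{n+c} + 2\delta_n$ over $\Z_{/6}[X]$ has a zero exactly when Pillai's equation $2^a - 3^b = c$ has a solution.

\paragraph*{Overview of main contributions and proof structure.}
Call a subset of $\N$ \emph{$p$-linear} if it has the form $\{n \mid LC^nv = 0\}$, for matrices of rational functions with coefficients in some $\Zpe$ (Definition~\ref{def:linear}).
The first step removes the ideal $I$ from the problem.

\begin{restatable}{prop}{propreduction}\label{prop:reduction}
Given $\mR$ and $\gamma$, one can enumerate sets $Z_1, Z_2, \ldots$, each of which is $p$-linear for some prime $p$ and contains $\mZ(\gamma)$, such that $\mZ(\gamma) = Z_1 \cap \cdots \cap Z_s$ for some $s$.
\end{restatable}

We never need to know $s$, since we can search at the same time for a zero of $\gamma$ and for an empty intersection.
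This is why no effective commutative algebra is required.
The second step tests these intersections.

\begin{restatable}{prop}{propintersection}\label{prop:intersection}
Given primes $p_1, \ldots, p_s$, not necessarily distinct, and a $p_i$-linear set $Z_i$ for each $i$, one can decide whether $Z_1 \cap \cdots \cap Z_s$ is empty.
\end{restatable}

To prove it, we show that a $p$-linear set is recognized by an automaton in base $p$ (Lemma~\ref{lem:automatic}).
On each residue class of a suitable modulus, the set either contains all large numbers or contains no Hilbert cube of large dimension (Lemma~\ref{lem:cubes}).
In the latter case the automaton forces the digits of its elements to be periodic, with boundedly many exceptions (Lemma~\ref{lem:thin}).
By Baker's theorem, a large number cannot have this property for two different primes (Lemma~\ref{lem:twobases}).

Several of these ideas are borrowed.
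The plan of building an automaton and then restricting its shape is Derksen's.
So is the use of cubes, which he calls balanced sets and excludes over fields by means of the characteristic roots~\cite[Lemma~2.6]{Der}.
Lemma~\ref{lem:automatic} combines the construction of Denef and Lipshitz~\cite{DL} modulo $p^e$ (see also~\cite{RY}) with the treatment of vanishing coefficients in~\cite{Der, AB}.
Lemma~\ref{lem:thin} is a form of the classical dichotomy for the growth of regular languages~\cite{SYZS}, and Lemma~\ref{lem:twobases} adapts an argument of Stewart~\cite{Ste} to signed digits.
Passing to local rings by primary decomposition is also a step in~\cite{Der, DS0, DS2}, and the double search goes back to McKinsey~\cite{McK}.
What we contribute is this way of combining them, and the proof of Lemma~\ref{lem:cubes} by a chain of submodules, which makes characteristic $p^e$ no harder than characteristic $p$.

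\section{Preliminaries}

\subsection{Commutative Algebra}\label{sec:algebra}
Let $p$ be a prime, $e \geq 1$, and $\bx$ a finite, possibly empty, set of variables.
A polynomial in $\Zpe[\bx]$ that is non-zero modulo $p$ is not a zero-divisor.
Inverting all such polynomials gives a ring $B = \Zpe(\bx)$, which contains $\Zpe[\bx]$ and has computable arithmetic.
Every element of $B$ is a power of $p$ times a unit, and $B/pB = \F_p(\bx)$.
In particular, the $B$-module $B^k$ has finite length $ek$.

\begin{obs}\label{obs:kernel}
Given generators of a submodule of $B^k$, one can compute a matrix over $B$ whose kernel is this submodule.
\end{obs}
\begin{proof}
In a matrix over $B$, an entry with the least power of $p$ divides all the others.
Gaussian elimination with such pivots gives coordinates in which the submodule is $p^{e_1}B \oplus \cdots \oplus p^{e_k}B$, with $0 \leq e_i \leq e$.
This is the kernel of $\operatorname{diag}(p^{e-e_1}, \ldots, p^{e-e_k})$.
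\end{proof}

\begin{defn}\label{def:linear}
A set $Z \subseteq \N$ is \emph{$p$-linear} if $Z = \{n \in \N \mid LC^nv = 0\}$ for a matrix $L$, a square matrix $C$ and a column vector $v$ over some ring $\Zpe(\bx)$.
Algorithms represent $Z$ by $(L, C, v)$.
For $M \geq 1$ and $r \geq 0$ we put
\[
Z^{M,r} = \{n \in \N \mid Mn + r \in Z\}.
\]
This set is again $p$-linear, and is represented by $(L, C^M, C^rv)$.
\end{defn}

Every ideal of the Noetherian ring $P$ is a finite intersection of primary ideals~\cite[Theorem~7.13]{AM}.
If $\fq$ is primary, then every zero-divisor of $P/\fq$ is nilpotent.
Hence $P/\fq$ embeds in its localization at the radical of $\fq$, which is a local ring in which every non-unit is nilpotent.

\subsection{Automata and Cubes}
The \emph{value} of a word $n_0 n_1 \cdots n_{k-1}$ over $\{0, \ldots, p-1\}$ is $\sum_i n_i p^i$.
A \emph{$p$-automaton for} $Z \subseteq \N$ is a deterministic finite automaton that accepts exactly the words whose value lies in $Z$.
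A state is \emph{useful} if it is visited while reading some accepted word.
A \emph{loop} at a state is a non-empty word that leads from this state to itself.

We call the automaton \emph{thin} if no useful state has two different loops of equal length.
This is decidable: run two copies of the automaton from a useful state, and check by graph reachability whether they can return to it simultaneously after reading different letters at some step.

A \emph{cube} of dimension $t$ is a set $\{c + \varepsilon_1 h_1 + \cdots + \varepsilon_t h_t \mid \varepsilon_i \in \{0, 1\}\}$, with base $c \in \N$ and integer sides $h_1, \ldots, h_t \geq 1$.

\subsection{Linear Forms in Logarithms}
We use Baker's theorem in the following form.
It is the special case of Matveev's bound~\cite[Corollary~2.3]{Mat} (see also~\cite[Theorem~9.4]{BMS}) for the rational numbers $p$, $q$, $u/w$ with exponents $a$, $-b$, $1$.

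\begin{thrm}\label{thm:Baker}
Given primes $p$ and $q$, one can compute $\kappa > 0$ such that, for all integers $a, b \geq 0$ and $u, w \geq 1$ with $up^a \neq wq^b$,
\[
\left| \frac{up^a}{wq^b} - 1 \right| \geq \exp\bigl(-\kappa \log(u+w) \log(a+b+2)\bigr).
\]
\end{thrm}

\section{Skolem Problem in Rings of Positive Characteristic}

Running the recurrence~\eqref{eq:rec} in $P$ on the given polynomials produces a sequence $\tg \in P^{\N}$ that lifts $\gamma$.
Thus $\mZ(\gamma) = \{n \mid \tg_n \in I\}$.

\subsection{Reduction to $p$-Linear Sets}
Our first goal is:
\propreduction*

A \emph{chart} consists of a prime $p \mid T$, a partition of the variables $X_1, \ldots, X_N$ into two sets $\bx$ and $\by = \{y_1, \ldots, y_m\}$, and monic polynomials $g_j \in B[y_j]$ of positive degree for $j = 1, \ldots, m$.
Here $B = \Zpe(\bx)$, where $p^e$ is the largest power of $p$ dividing $T$.
No compatibility with $I$ is required, so the charts can be enumerated.
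A chart defines the ring
\[
F = B[\by]/\langle g_1, \ldots, g_m \rangle,
\]
which is a free $B$-module with a finite basis of monomials.
Let $\pi \colon P \to F$ be the natural map, and let $IF$ be the ideal generated by $\pi(I)$.

\begin{lem}\label{lem:charts}
For every primary ideal $\fq \supseteq I$ of $P$, there is a chart such that $\pi^{-1}(IF) \subseteq \fq$.
\end{lem}
\begin{proof}
Let $A$ be the localization of $P/\fq$ at the radical of $\fq$.
The map $P \to A$ has kernel $\fq$, so it suffices to find a chart for which it factors through $F/IF$.

The residue field $\Bbbk$ of $A$ has characteristic $p$ for some prime $p \mid T$.
As $T/p^e$ is a unit of $A$, we have $p^e = 0$ in $A$.
Let $\bx$ be a maximal set of variables whose images in $\Bbbk$ are algebraically independent over $\F_p$, and let $\by$ consist of the other variables.
A polynomial in $\bx$ that is non-zero modulo $p$ becomes a unit in $A$, so $P \to A$ factors through $B[\by]$.

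By maximality, the image of each $y_j$ in $\Bbbk$ is algebraic over $\F_p(\bx)$.
Lift its minimal polynomial to a monic polynomial in $B[y_j]$.
The image of this lift in $A$ is a non-unit, hence nilpotent, so some power $g_j$ of the lift has image zero.
For this chart $P \to A$ factors through $F$, and then through $F/IF$ because $I \subseteq \fq$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:reduction}]
Enumerate all charts (repetitions are allowed), and for each one output
\[
Z = \{n \in \N \mid \pi(\tg_n) \in IF\} \supseteq \mZ(\gamma).
\]
This set is $p$-linear, with a computable representation.
Indeed, the vectors $v_n = (\pi(\tg_n), \ldots, \pi(\tg_{n+d-1}))$ lie in the free $B$-module $F^d$, and~\eqref{eq:rec} gives a matrix $C$ over $B$ with $v_{n+1} = Cv_n$.
The $B$-module $IF$ is spanned by the products of the generators of $I$ with the basis of $F$.
By Observation~\ref{obs:kernel}, the condition that the first component of $v_n$ lies in $IF$ can therefore be written as $Lv_n = 0$, that is, $LC^nv_0 = 0$.

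Write $I$ as a finite intersection of primary ideals, and take $s$ so large that the first $s$ charts include one from Lemma~\ref{lem:charts} for each of these ideals.
Then $n \in Z_1 \cap \cdots \cap Z_s$ implies $\tg_n \in I$.
\end{proof}

\subsection{Automata for $p$-Linear Sets}
We now study a single $p$-linear set $Z = \{n \mid LC^nv = 0\}$ over $B = \Zpe(\bx)$.

\begin{lem}\label{lem:automatic}
One can compute a $p$-automaton for $Z$.
\end{lem}
\begin{proof}
Multiplying $L$, $C$ and $v$ by units does not change $Z$, so we may assume that their entries lie in $S = \Zpe[\bx]$.
By Cramer's rule, the entries of
\begin{equation}\label{eq:series}
\sum_{n \geq 0} LC^nv \, Y^n = L(1 - YC)^{-1}v
\end{equation}
are fractions with numerators in $S[Y]$ and denominator $\phi = \det(1 - YC)$, which is a unit of $S[[Y]]$.
Let $\sigma$ be the substitution that raises $Y$ and each variable in $\bx$ to the $p$-th power.
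Then $\phi^p \equiv \sigma(\phi) \pmod p$.
Taking $p$-th powers turns a congruence modulo $p^i$, $i \geq 1$, into one modulo $p^{i+1}$.
Hence $\Phi = \phi^{p^{e-1}}$ satisfies $\Phi^p = \sigma(\Phi)$.

For $W \subseteq S[Y]$, let $Z(W)$ be the set of $n$ such that the coefficient of $Y^n$ in $f/\Phi$ vanishes for all $f \in W$.
Writing the entries of~\eqref{eq:series} over the denominator $\Phi$ gives a finite set $W_{\mathrm{in}}$ with $Z = Z(W_{\mathrm{in}})$.

Let $\mu$ range over the monomials in $\bx$ whose exponents are all less than $p$.
Given $f \in S[Y]$, sort the terms of $f\Phi^{p-1}$ by their exponents modulo $p$, so that $f\Phi^{p-1} = \sum_{0 \leq j < p} \sum_\mu \mu Y^j \sigma(f_{j,\mu})$ with $f_{j,\mu} \in S[Y]$.
Dividing by $\Phi^p = \sigma(\Phi)$ gives
\[
\frac{f}{\Phi} = \sum_{0 \leq j < p} \sum_\mu \mu Y^j \, \sigma\!\left(\frac{f_{j,\mu}}{\Phi}\right).
\]
No two summands have a monomial in common.
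So, letting $W \cdot j$ be the set of all $f_{j,\mu}$ with $f \in W$ and $\mu$ arbitrary, we have
\begin{equation}\label{eq:step}
pn + j \in Z(W) \iff n \in Z(W \cdot j).
\end{equation}

Let $\Delta$ bound the total degrees of $\Phi$ and of the elements of $W_{\mathrm{in}}$.
If $\deg f \leq \Delta$, then $\deg(f\Phi^{p-1}) \leq p\Delta$, so $\deg f_{j,\mu} \leq \Delta$.
There are finitely many polynomials of degree at most $\Delta$, and we take the sets of such polynomials as states.
The initial state is $W_{\mathrm{in}}$, and the letter $j$ leads from $W$ to $W \cdot j$.
A state $W$ is accepting if $0 \in Z(W)$, that is, if $Y$ divides every element of $W$.
By~\eqref{eq:step} and induction on the length of the word, this is a $p$-automaton for $Z$.
\end{proof}

The next lemma replaces the usual decomposition into simple non-degenerate sequences.
We will only need the existence of $M_0$, not its value.

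\begin{lem}\label{lem:cubes}
There is $M_0 \geq 1$ with the following property.
If $M$ is a positive multiple of $M_0$, $r \geq M$, and $Z^{M,r}$ contains cubes of every dimension, then $Z^{M,r} = \N$.
\end{lem}
\begin{proof}
Let $C$ have size $k \times k$.
The $B$-module of $k \times k$ matrices has length $ek^2$.
Let $\mU_M$ be its submodule spanned by $C^M, C^{2M}, C^{3M}, \ldots$, and choose $M_0$ so that $\mU_{M_0}$ has the least possible length.
If $M$ is a multiple of $M_0$, then $\mU_M \subseteq \mU_{M_0}$, and hence $\mU_M = \mU_{M_0}$.

Fix such an $M$ and $r \geq M$, and put $D = C^M$.
The linear map $\lambda(G) = LGC^{r-M}v$ satisfies $\lambda(D^{n+1}) = 0$ if and only if $n \in Z^{M,r}$.
Take a cube in $Z^{M,r}$ with base $c$ and sides $h_1, \ldots, h_t$, where $t > ek^2$, and define
\[
V_0 = B \cdot D^{c+1}, \qquad V_i = V_{i-1} + D^{h_i} V_{i-1} \quad (1 \leq i \leq t).
\]
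Each $V_i$ is spanned by matrices $D^{n+1}$ with $n$ in the cube, so $\lambda(V_i) = 0$.
As $t > ek^2$, we have $V_{i} = V_{i-1}$ for some $i$.
Then $V_i$ contains $D^{c+1}$ and is stable under multiplication by $D^{h_i}$, so
\[
V_i \supseteq D^{c+1} \mU_{Mh_i} = D^{c+1} \mU_M \supseteq \mU_{M(c+2)} = \mU_M.
\]
The second inclusion holds because $D^{c+1}\mU_M$ contains $D^j$ for all $j \geq c+2$.
Thus $\lambda(D^{n+1}) = 0$ for every $n \in \N$.
\end{proof}

Define the \emph{$p$-weight} of an integer as the least number of terms needed to write it as a sum of numbers $\pm p^i$ with $i \in \N$.
Terms may repeat, so multiplying by an integer $c \geq 1$ multiplies the $p$-weight by at most $c$.

\begin{lem}\label{lem:thin}
Consider a $p$-automaton with $Q$ states for a set $E \subseteq \N$, and let $\ell = Q!$.
\begin{enumerate}
\item[(i)] If the automaton is not thin, then $E$ contains cubes of every dimension.
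\item[(ii)] If it is thin, then $(p^\ell - 1)n$ has $p$-weight at most $p(Q+1)(\ell+1)$ for every $n \in E$.
\end{enumerate}
\end{lem}
\begin{proof}
(i) Let $\alpha \neq \beta$ be loops of equal length at a useful state.
There are words $\omega, \omega'$ such that $\omega \xi_1 \cdots \xi_t \omega'$ is accepted for all $t$ and all $\xi_1, \ldots, \xi_t \in \{\alpha, \beta\}$.
Since $\alpha$ and $\beta$ have different values, the values of these words for a fixed $t$ form a cube of dimension $t$.

(ii) Write $n = \sum_{i \geq 0} n_i p^i$ in base $p$, with $n_i = 0$ for large $i$, and call $i$ a \emph{break} if $n_i \neq n_{i+\ell}$.
Suppose there are at least $Q(\ell+1)$ breaks.
Then we can choose indices $i_0 < i_1 < \cdots < i_Q$ with all gaps larger than $\ell$, such that $i_0, \ldots, i_{Q-1}$ are breaks.
Two of the states reached after reading the first $i_0, i_1, \ldots, i_Q$ digits coincide, and this state is useful because $n \in E$.
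The digits read in between form a loop $\alpha$ whose letters in positions $0$ and $\ell$ differ.
A shortest loop $\beta$ at the same state has length at most $Q$, which divides $\ell$.
The loops $\alpha^{|\beta|}$ and $\beta^{|\alpha|}$ have equal length.
They are different, since the letters of the second in positions $0$ and $\ell$ agree.
This contradicts thinness.

So there are fewer than $Q(\ell+1)$ breaks, and the bound follows from
\[
(p^\ell - 1)n = \sum_{i \geq 0} (n_i - n_{i+\ell}) p^{i+\ell} - \sum_{0 \leq i < \ell} n_i p^i. \qedhere
\]
\end{proof}

\subsection{Intersecting $p_i$-Linear Sets}
It remains to prove:
\propintersection*

Different primes interact only through the following lemma.

\begin{lem}\label{lem:twobases}
Given distinct primes $p, q$ and $K \geq 1$, one can compute an upper bound for the positive integers $m$ whose $p$-weight and $q$-weight are both at most $K$.
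\end{lem}
\begin{proof}
Below, ``$m$ is large'' means that $m$ exceeds a bound computable from $p, q, K$, and we assume this throughout.
Write $m$ as a sum of at most $K$ terms $\pm p^i$, and as a sum of at most $K$ terms $\pm q^i$.
Put $\theta = (\log m)^{1/(2K+2)}$.
One of the $2K+1$ disjoint intervals
\[
\bigl[\, m \exp(-\theta^{j+1}),\ m \exp(-\theta^{j}) \,\bigr), \qquad 0 \leq j \leq 2K,
\]
contains none of the powers occurring in the two sums.
Put $t = \theta^j$ for this $j$, so that $1 \leq t \leq \theta^{-2} \log m$.

Let $p^a$ and $q^b$ be the least powers of $p$ and $q$ that are at least $m\exp(-t)$.
In each sum, delete the terms of absolute value less than $m\exp(-t)$.
What remains is $up^a$ and $wq^b$ respectively, for some integers $u, w$.
By the choice of $j$, every deleted term has absolute value less than $m \exp(-\theta t)$.
As $m$ is large, we get
\[
|up^a - m|,\ |wq^b - m| \ \leq\ Km\exp(-\theta t) \ \leq\ m/2.
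\]
It follows that $1 \leq u, w \leq 2\exp(t)$ and $a, b \leq 2\log m$.
Moreover $w \leq 2\exp(t) < m\exp(-t) \leq p^a$, since $t \leq \theta^{-2}\log m$ and $m$ is large.
So $p^a$ does not divide $wq^b$, and in particular $up^a \neq wq^b$.
Theorem~\ref{thm:Baker} now gives
\[
\exp\bigl(-\kappa (t + \log 4) \log(4 \log m + 2)\bigr) \ \leq\ \left| \frac{up^a}{wq^b} - 1 \right| \ \leq\ 4K \exp(-\theta t).
\]
Taking logarithms and dividing by $t \geq 1$, we obtain $\theta \leq \log(4K) + 3\kappa \log(4\theta^{2K+2} + 2)$.
This bounds $\theta$, and therefore $m$, effectively.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:intersection}]
For $M = 1, 2, \ldots$, use Lemma~\ref{lem:automatic} to compute automata for the sets $Z_i^{M,r}$ with $1 \leq i \leq s$ and $M \leq r < 2M$.
Stop as soon as each of these automata either accepts every word or is thin.
By Lemmas~\ref{lem:cubes} and~\ref{lem:thin}(i), this happens at the latest when $M$ is a common multiple of the numbers $M_0$ attached to $Z_1, \ldots, Z_s$.

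The numbers below $M$ can be tested for membership in $Z_1 \cap \cdots \cap Z_s$ one by one.
Every other number has the form $Mn + r$ with $n \in \N$ and $M \leq r < 2M$.
So it suffices to decide, for each such $r$, whether the sets $Z_1^{M,r}, \ldots, Z_s^{M,r}$ have a common element.
Discard those equal to $\N$; if none is left, the answer is yes.
The remaining sets have thin automata, and there are two cases.

\textbf{Case 1:} they all belong to the same prime.
Then we test the product of their automata for emptiness.

\textbf{Case 2:} two of them belong to distinct primes $p$ and $q$.
By Lemma~\ref{lem:thin}(ii), we can compute $\ell, \ell', K \geq 1$ such that $(p^\ell - 1)(q^{\ell'} - 1)n$ has $p$-weight and $q$-weight at most $K$ for every common element $n$.
Lemma~\ref{lem:twobases} then bounds $n$, and we test all numbers up to the bound.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
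Run two searches in parallel.
The first enumerates the terms $\tg_n$ and the elements of $I$, and answers yes when it finds a polynomial on both lists.
It halts exactly when $\mZ(\gamma) \neq \emptyset$.
The second enumerates the sets of Proposition~\ref{prop:reduction}, tests $Z_1 \cap \cdots \cap Z_s$ for $s = 1, 2, \ldots$ by Proposition~\ref{prop:intersection}, and answers no when it finds an empty intersection.
All these intersections contain $\mZ(\gamma)$ and one of them equals it, so this search halts exactly when $\mZ(\gamma) = \emptyset$.
Hence exactly one of the searches halts, and its answer is correct.
\end{proof}

\begin{thebibliography}{99}
\small

\bibitem{AB}
B.~Adamczewski and J.~P. Bell.
On vanishing coefficients of algebraic power series over fields of positive characteristic.
\emph{Invent. Math.} 187 (2012), 343--393.

\bibitem{AM}
M.~F. Atiyah and I.~G. Macdonald.
\emph{Introduction to Commutative Algebra}.
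Addison-Wesley, 1969.

\bibitem{BMS}
Y.~Bugeaud, M.~Mignotte, and S.~Siksek.
Classical and modular approaches to exponential Diophantine equations I. Fibonacci and Lucas perfect powers.
\emph{Ann. of Math.} 163 (2006), 969--1018.

\bibitem{DL}
J.~Denef and L.~Lipshitz.
Algebraic power series and diagonals.
\emph{J. Number Theory} 26 (1987), 46--67.

\bibitem{Der}
H.~Derksen.
A Skolem--Mahler--Lech theorem in positive characteristic and finite automata.
\emph{Invent. Math.} 168 (2007), 175--224.
Numbering as in arXiv:math/0510583.

\bibitem{DM}
H.~Derksen and D.~Masser.
Linear equations over multiplicative groups, recurrences, and mixing I.
\emph{Proc. Lond. Math. Soc.} 104 (2012), 1045--1083.

\bibitem{DS0}
R.~Dong and D.~Shafrir.
S-unit equations in modules and linear-exponential Diophantine equations. 2026.

\bibitem{DS1}
R.~Dong and D.~Shafrir.
The Skolem Problem in rings of positive characteristic.
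arXiv:2510.27603.

\bibitem{DS2}
R.~Dong and D.~Shafrir.
Skolem-Mahler-Lech in rings of positive characteristic: a shorter proof and a multi-dimensional generalization.
arXiv:2609.03127.

\bibitem{KLNOW}
T.~Karimov, F.~Luca, J.~Nieuwveld, J.~Ouaknine, and J.~Worrell.
The decidability of Presburger arithmetic expanded with powers.
In \emph{Proc. SODA}, 2025.

\bibitem{Mat}
E.~M. Matveev.
An explicit lower bound for a homogeneous rational linear form in the logarithms of algebraic numbers. II.
\emph{Izv. Math.} 64 (2000), 1217--1269.

\bibitem{McK}
J.~C.~C. McKinsey.
The decision problem for some classes of sentences without quantifiers.
\emph{J. Symbolic Logic} 8 (1943), 61--76.

\bibitem{RY}
E.~Rowland and R.~Yassawi.
Automatic congruences for diagonals of rational functions.
\emph{J. Th\'eor. Nombres Bordeaux} 27 (2015), 245--288.

\bibitem{Ste}
C.~L. Stewart.
On the representation of an integer in two different bases.
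\emph{J. Reine Angew. Math.} 319 (1980), 63--72.

\bibitem{SYZS}
A.~Szilard, S.~Yu, K.~Zhang, and J.~Shallit.
Characterizing regular languages with polynomial densities.
In \emph{Proc. MFCS}, LNCS 629 (1992), 494--503.

\end{thebibliography}

\end{document}
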